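\documentclass[11pt,a4paper]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Shy Couplings on Metric Graphs]{Shy Couplings of Brownian Motions\\ on Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The compact metric graphs on which two Brownian motions can be coupled so as to stay
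apart forever are characterized by a finite criterion, for arbitrary edge lengths and
arbitrary positive vertex weights. Whenever the criterion holds, such a coupling is
constructed as a single Brownian motion on a finite metric graph inside the product space.
For compact graphs this settles the case of vertices of degree one, which was left open by
Benjamini, Burdzy and Chen.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sect_intro}

The coupling method goes back to Doeblin~\cite{Do38}, and for most of its history its purpose
has been to make two copies of a Markov process meet, see~\cite{Li92}. Benjamini, Burdzy and
Chen~\cite{BBC} asked the opposite question. They call a coupling \emph{shy} if, with positive
probability, the distance between the two copies stays bounded away from zero. For reflecting
Brownian motion, shy couplings were ruled out in classes of convex domains in~\cite{BBC, Ke09},
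and in sufficiently regular $\mathrm{CAT}(0)$ and star-shaped domains by Bramson, Burdzy and
Kendall~\cite{BBK13, BBK14}. Pascu and Popescu~\cite{PP16} constructed shy couplings on
Riemannian manifolds. The avoidance couplings of random walks in~\cite{AHMWW} are discrete relatives.

The present article concerns the other class of processes studied in~\cite{BBC}, the Brownian
motions on metric graphs. Theorem~3.1 of~\cite{BBC} provides a shy coupling if every vertex
has degree at least three. A vertex of degree one changes the situation, since a particle
which is reflected there can be driven towards its partner. For graphs with such vertices
Benjamini, Burdzy and Chen point out that they have no general theorem, and they give
examples instead. An isometry without fixed points yields a shy coupling
\cite[Example~3.3]{BBC}, whereas sufficiently long trees attached at one point exclude it
\cite[Example~3.5]{BBC}. We are not aware of a later treatment of this problem.

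We solve it for all compact metric graphs, and we allow the process to choose among the edges
at a vertex with arbitrary positive probabilities. The guiding idea is taken from Kostrykin,
Potthoff and Schrader~\cite{KPS}. They show that a Brownian motion on a metric graph is
determined by finitely many data at the vertices, and that any such data can be realized by
pasting together processes on single vertex graphs. We carry out both steps for the
\emph{pair} of particles. From an arbitrary shy coupling on a graph~$\cG$ we extract finitely
many local data, whose number has an a priori bound. From these data we build a new finite metric
graph inside $\cG\times\cG$, and a Brownian motion on this graph is a shy coupling. Some of
its vertex weights may vanish, so that the generality of the existence theorem in~\cite{KPS}
is used.

The resulting criterion is a finite system of linear conditions on the edge lengths. For
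integer lengths it can be tested in time polynomial in the total length. For graphs with a
single branch point we solve it in closed form, and there it involves both the degree and
the lengths.

Several ingredients have been used before. Couplings are pasted from local pieces already
in~\cite{BBC}, and quadratic test functions are the main tool of~\cite{Ke09}. The rectangle
argument in lemma~\ref{lem_adm} is akin to the separate convexity of Aumann and
Hart~\cite{AH86}. The local conditions are those of the marriage theorem in the form given by
Strassen~\cite{St65}, and the deletion algorithm in remark~\ref{rem_alg} is the usual one for
simulation relations between Markov chains, see~\cite{BEM}.

Section~\ref{sect_mr} contains the definitions and the statements. Necessity of the criterion
is proved in section~\ref{sect_nec}, and the coupling is constructed in
section~\ref{sect_suf}. Section~\ref{sect_int} deals with integer lengths, and
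section~\ref{sect_pend} with trees and pendant edges. A compactness argument is deferred to the
appendix.

Our results do not cover sticky vertices or non-compact graphs. It would be interesting to
know whether a finite criterion exists in these cases, or for more than two particles. Is there
an algorithm whose running time is polynomial in the number of digits of the edge lengths?

\section{Main Results}\label{sect_mr}

Throughout, $(\cG,d)$ is a compact connected metric graph with $m\ge1$ edges. Multiple edges
and tadpoles (edges whose two ends coincide) are allowed. An edge $e$ is identified with an
interval $[0,\rho_e]$, and we put $\rho=\min_e\rho_e$ and $L=\sum_e\rho_e$. Let $D(x)$ be the
set of directions at $x\in\cG$. It has two elements if $x$ is interior to an edge, and one
element for each incident end of an edge if $x$ is a vertex. The point at a small distance $t$
from $x$ in the direction $\ga$ is written $x+t\ga$.

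At each vertex $v$ we fix a probability measure $b_v$ on $D(v)$. At all other points we put
$b_x=(1/2,1/2)$. The weights are called \emph{standard} if every $b_v$ is uniform, which is the
case treated in~\cite{BBC}. We shall use the following special case, without killing or
stickiness, of \cite[Theorems~2.5 and~2.8]{KPS}.

\begin{proposition}\label{prop_KPS}
Let a compact metric graph and probability measures $b_v$ be given, where zero weights are
allowed. There is a Feller process with continuous paths and generator $Af=\frac12f''$, whose
domain consists of the continuous functions $f$ which are twice continuously differentiable
inside the edges, for which $f''$ extends continuously to the graph, and whose directional
derivatives satisfy
\begin{equation}\label{eq_bc}
  \sum_{\ga\in D(v)}b_v(\ga)\,f'(v_\ga)=0\qquad\text{at every vertex $v$.}
\end{equation}
\end{proposition}

This process is the \emph{Brownian motion} with weights $b$. On $\cG$ itself we always assume
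that all weights are strictly positive, and we denote the semigroup by $(U_t)$. Inside an edge
the process is a standard Brownian motion, and near a vertex it is a Walsh
process~\cite{Wa78, KPS}. Hence for small $\delta>0$,
\begin{equation}\label{eq_small}
  \lim_{t\downarrow0}P_x\bigl(X_t\in\{x+s\ga:\,0<s<\delta\}\bigr)=b_x(\ga).
\end{equation}

\begin{definition}\label{def_coupling}
A \emph{coupling} is a continuous process $(X,Y)$ in $\cG\times\cG$, adapted to a filtration
$(\cF_t)$, such that for all $f\in C(\cG)$ and $s,t\ge0$,
\begin{equation}\label{eq_coad}
  E\bigl(f(X_{s+t})\mid\cF_s\bigr)=U_tf(X_s),\qquad
  E\bigl(f(Y_{s+t})\mid\cF_s\bigr)=U_tf(Y_s).
\end{equation}
It is \emph{$\gep$-shy} if with positive probability it never enters the set
$\Delta_\gep=\{(x,y):\,d(x,y)<\gep\}$. It is \emph{shy} if it is $\gep$-shy for some $\gep>0$.
\end{definition}

Thus our couplings are the co-adapted couplings of~\cite{Ke09, BBK13}. They include the Markov
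couplings of~\cite{BBC}.

The space $\cG\times\cG$ is the disjoint union of \emph{cells} (products of two open edges),
\emph{walls} (products of a vertex and an open edge, in either order) and \emph{corners} (pairs
of vertices). We regard a closed cell as a Euclidean rectangle whose four open \emph{sides} are
walls. In the presence of tadpoles two sides may represent the same wall, and they are then
treated separately. On a closed cell we use the coordinates
\begin{equation*}
  u=x+y,\qquad w=y-x.
\end{equation*}
A \emph{block} in the cell $Q$ is a nonempty set of the form $Q\cap\{u\in I,\,w\in J\}$ with
bounded open intervals $I$, $J$. A \emph{diagonal segment} is a closed segment of positive
length in a closed cell on which $u$ or $w$ is constant. These notions do not depend on the
orientation of the edges.

Let $p=(x,y)$. The \emph{ray} $(\ga,\gb)\in D(x)\times D(y)$ from $p$ is the path
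$t\mapsto(x+t\ga,y+t\gb)$. It \emph{starts in} a set if it lies in this set for all small $t>0$.
A \emph{plan} at $p$ is a probability measure on $D(x)\times D(y)$ with marginals $b_x$ and $b_y$.

\begin{definition}\label{def_fence}
A closed set $K\subset\cG\times\cG$ is \emph{balanced} if at every $p\in K$ there is a plan
which charges only rays starting in $K$.

A \emph{fence} is a nonempty open set $F\ne\cG\times\cG$ which meets every cell in a finite union of
pairwise disjoint blocks, and whose complement is balanced.

A \emph{track} is a nonempty balanced set which is a finite union of diagonal segments.
\end{definition}

\begin{remark}
By the marriage theorem, a plan as required exists at $(x,y)$ if and only if
$b_x(S)\le b_y(S')$ for every $S\subset D(x)$, where $S'$ is the set of those $\gb$ for which some
ray $(\ga,\gb)$ with $\ga\in S$ starts in $K$. For the complement of a fence this condition is
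automatic inside the cells, see lemma~\ref{lem_elem}.
\end{remark}

Our first result is the necessary condition.

\begin{theorem}\label{thm_nec}
If an $\gep$-shy coupling exists, then $\Delta_\gep$ is contained in a fence with at most
$N=108\,m^2L/\rho$ blocks.
\end{theorem}

Note that $N$ does not depend on $\gep$. The second result is a converse, and it describes the
coupling.

\begin{theorem}\label{thm_suf}
The complement of every fence contains a track. Every track is a finite metric graph, and it
carries a Brownian motion $Z=(X,Y)$ which for every starting point is a coupling of two
Brownian motions on $\cG$.
\end{theorem}

Together they give

\begin{corollary}\label{cor_equiv}
For $\gep>0$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] There is an $\gep$-shy coupling.
\item[(ii)] $\Delta_\gep$ is contained in a fence with at most $N$ blocks.
\item[(iii)] There is a track disjoint from $\Delta_\gep$.
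\item[(iv)] There is a coupling which is a Feller process on a compact set disjoint
from~$\Delta_\gep$.
\end{enumerate}
In particular, $\cG$ carries a shy coupling if and only if the diagonal of $\cG\times\cG$ is
contained in a fence.
\end{corollary}

\begin{remark}
If $f$ is a weight preserving isometry of $\cG$, then its graph is a track. Statement~(iii) says
that every shy coupling can be replaced by one built in the same way from a finitely branching
relation. Away from the finitely many vertices of the track, the increments of the two particles
agree up to sign. To obtain a Markov coupling for all starting pairs, as in~\cite{BBC}, one lets
the particles move independently until the pair hits the track.
\end{remark}

The bound $N$ makes the criterion finite.

\begin{corollary}\label{cor_finite}
Fix the combinatorial graph, the weights, and an integer $\kappa$, and consider edge lengths with
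$L\le\kappa\rho$. The existence of an $\gep$-shy coupling is equivalent to a finite Boolean
combination of homogeneous linear inequalities with integer coefficients in $\gep$ and the
$\rho_e$. The existence of a shy coupling is equivalent to such a combination in the $\rho_e$
alone. Both can be computed from $\kappa$, the combinatorial graph, and the order relations
between sums of weights.
\end{corollary}

In particular, if the edge lengths are linearly independent over $\Q$, then the existence or
non-existence of a shy coupling is unaffected by small changes of the lengths.

Suppose next that all lengths are integers. Let $\Lambda$ be the finite set of points of the
closed cells with $u,w\in\frac12\Z$. A \emph{step} is the piece $0\le t\le1/4$ of a ray from a
point of $\Lambda$. It ends in $\Lambda$. Call $S\subset\Lambda$ \emph{stable} if at each of
its points there is a plan which charges only rays whose step ends in $S$.

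\begin{theorem}\label{thm_int}
Assume that all edge lengths are integers. Let $\gep>0$, and put $\gep'=\lceil2\gep\rceil/2$. An
$\gep$-shy coupling exists if and only if $\Lambda\setminus\Delta_{\gep'}$ contains a nonempty
stable set. In particular, if a shy coupling exists, then the largest distance which can be
maintained is a multiple of $1/2$.
\end{theorem}

\begin{remark}\label{rem_alg}
The largest stable subset of a given set is found by repeatedly deleting the points at which no
suitable plan exists. Each test is a maximal flow problem, and $|\Lambda|\le(4L+1)^2$. So for
standard weights the existence of a shy coupling is decided in time polynomial in $L$.
\end{remark}

Finally we give a family for which the criterion can be solved by hand. A \emph{pendant edge} is an
edge with an end of degree one, called its \emph{tip}.

\begin{theorem}\label{thm_flower}
Let $\cG$ consist of tadpoles and at least one pendant edge, all attached to one vertex $v$ of
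degree $k$, and let the weights be standard. Let $\ell$ be the length of the longest pendant
edge, and let $n$ be the number of tadpoles longer than $2\ell$. Then a shy coupling exists if
and only if $k\le4n-2$.
\end{theorem}

For example, a figure eight with one or two pendant edges at its centre carries a shy coupling
exactly when both loops are longer than $2\ell$. With three pendant edges it never does. The case in
which all tadpoles are shorter than $2\ell$ is contained in \cite[Example~3.5]{BBC}.

\section{Proof of Theorem~\ref{thm_nec}}\label{sect_nec}

We begin with some plane geometry. The \emph{trace} of a block $B=Q\cap\{u\in I,\,w\in J\}$ on a
side of $Q$ is the set of points of this side with $u\in I$ and $w\in J$. It is an open interval,
possibly empty. A point of the side belongs to it if and only if $B$ contains all points of $Q$
near this point.

Let $I$ be an open interval in a side of $Q$. After reversing an edge or exchanging the factors,
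this side is $\{x=0\}$, and $u=w=y$ on it. The \emph{triangle} over $I$ is the block
\begin{equation*}
  T(I)=Q\cap\{u\in I,\,w\in I\}.
\end{equation*}
Its trace on this side is $I$, and it is contained in every block whose trace contains $I$.

\begin{lemma}\label{lem_elem}
Let $Q$ be a cell.
\begin{enumerate}
\item[(a)] If the ray $(\ga,\gb)$ from $p=(x,y)$ starts in a block, then this block contains
$(x+s\ga,y+s'\gb)$ for all small $s,s'>0$.
\item[(b)] Consider pairwise disjoint blocks in $Q$, and a point $p\in Q$ in none of them. Suppose
that a ray from $p$ along which $u$ varies starts in the block $Q\cap\{u\in I,\,w\in J\}$. Then
$u(p)$ is an endpoint of $I$, and neither ray from $p$ along which $w$ varies starts in any of the
blocks. The same holds with $u$ and $w$ exchanged. Consequently there is a plan at $p$ which
charges no ray starting in one of the blocks.
\item[(c)] If $I$ is shorter than $\rho$, then the closure of $T(I)$ meets $\partial Q$ only in
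$\bar I$, and no ray from an endpoint of $I$ starts in $T(I)$. Triangles over disjoint intervals
shorter than $\rho$, on the same side or on different sides of $Q$, are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $u$ increases along the ray; the other cases are symmetric. Then $w(p)\in J$ and
$\inf I\le u(p)<\sup I$. At the points in question $u$ is slightly larger than $u(p)$, and $w$ is
close to $w(p)$.

(b) We have $w(p)\in J$ and $u(p)\in\bar I$, and so $u(p)$ is an endpoint of $I$. Suppose that a ray
along which $w$ varies starts in the block $Q\cap\{u\in I',\,w\in J'\}$. Then $u(p)\in I'$ and
$w(p)\in\bar J'$. The first relation shows that the two blocks are different, and all four together
show that they intersect near $p$. This is impossible. Hence for one of the two diagonals through
$p$, neither of its rays starts in a block. Giving mass $1/2$ to each of these rays defines a plan.

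(c) Let $Q=(0,\rho_e)\times(0,\rho_{e'})$. On $T(I)$ we have
\begin{equation*}
  y\in I,\qquad x<\rho/2,\qquad x<y,\qquad x<\rho_{e'}-y.
\end{equation*}
This gives the claim about the closure. The first relation separates triangles on the same side,
the second those on opposite sides, and the last two those on adjacent sides. Along a ray from an
endpoint of $I$, one of $u$, $w$ stays equal to this endpoint.
\end{proof}

Call an open set $F\subset\cG\times\cG$ \emph{admissible} if for every cell $Q$ the components of
$F\cap Q$ are blocks, and if at every $p\notin F$ there is a plan which charges no ray starting in
one of these blocks. There may be infinitely many blocks. If there are finitely many, then every ray
starts either in one of them or in the complement of $F$. So the fences are precisely the nonempty proper
admissible sets with finitely many blocks.

\begin{lemma}\label{lem_trace}
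Let $F$ be admissible, and let $W$ be a side of the cell $Q$. The nonempty traces on $W$ of the
blocks of $F$ in $Q$ are exactly the components of $F\cap W$.
\end{lemma}

\begin{proof}
Since $F$ is open, every point of $F\cap W$ lies in a trace. Conversely let $p$ lie in the trace of a
block, say with $W=\{v\}\times(0,\rho_{e'})$, and let $\ga\in D(v)$ point into $Q$. Both rays from $p$
with first component $\ga$ start in the block. Every plan gives them total mass $b_v(\ga)>0$, and
therefore $p\in F$. Finally, the traces of different blocks are disjoint open intervals.
\end{proof}

A nonempty compact set $K\subset\cG\times\cG$ is \emph{viable} if from each of its points there
starts a coupling which almost surely never leaves $K$. By lemma~\ref{lem_app} in the appendix, an
$\gep$-shy coupling gives rise to a viable set disjoint from $\Delta_\gep$. Therefore
theorem~\ref{thm_nec} follows from the next two lemmas.

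\begin{lemma}\label{lem_adm}
The complement of a viable set is admissible.
\end{lemma}

\begin{lemma}\label{lem_extract}
If $F\ne\cG\times\cG$ is admissible and contains $\Delta_\gep$, then there is a fence $F'$ with at
most $N$ blocks such that $\Delta_\gep\subset F'\subset F$.
\end{lemma}

\begin{proof}[Proof of lemma~\ref{lem_adm}]
Let $K$ be viable, let $F$ be its complement, and fix a cell $Q$.

\smallskip\noindent\emph{Step 1. Let $R=\{u_0\le u\le u_1,\,w_0\le w\le w_1\}$ be contained in $Q$.
If two adjacent closed sides of $R$ lie in $F$, then $R\subset F$.}

By symmetry we may assume that these are the sides $u=u_0$ and $w=w_0$. Since $F$ and $Q$ are open,
$u_1$ and $w_1$ may be increased slightly. It therefore suffices to show that the interior of $R$
contains no point of $K$. Suppose that $p$ is such a point, and take a coupling which starts at $p$ and
stays in $K$. Let $\tau$ be its exit time from the interior of $R$. Apply~\eqref{eq_coad} to smooth
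functions supported inside an edge. It follows that $X_t$, $Y_t$, $X_t^2-t$ and $Y_t^2-t$, stopped at
$\tau$, are martingales. In particular $E\tau<\infty$. The function
\begin{equation*}
  g=(u_1-u)(w_1-w)
\end{equation*}
differs from $uw=y^2-x^2$ by an affine function. Hence $g(p)=E\,g(X_\tau,Y_\tau)$. The coupling cannot
leave through the two sides in $F$, and $g$ vanishes on the other two. Thus $g(p)=0$, which is false.

\smallskip\noindent\emph{Step 2. Every component $C$ of $F\cap Q$ is a block.}

Let $\gamma$ be a path in $C$ made of finitely many diagonal segments. We show by induction on their
number that
\begin{equation}\label{eq_box}
  Q\cap\{u\in u(\gamma),\,w\in w(\gamma)\}\subset F.
\end{equation}
For a one-point path this is clear. Assume~\eqref{eq_box}, and append to $\gamma$ a segment in $C$ on
which, say, $u=\bar u$ is constant and $w$ increases. Put $\bar w=\max w(\gamma)$. We have to consider
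the points $p\in Q$ for which $u(p)\in u(\gamma)$, and for which $w(p)>\bar w$ is attained on the new
segment. In the coordinates $(u,w)$ let $R$ be the possibly degenerate rectangle with vertices
\begin{equation*}
  p,\qquad (\bar u,w(p)),\qquad(\bar u,\bar w),\qquad (u(p),\bar w).
\end{equation*}
The second and third vertex lie on the new segment. The path $\gamma$ contains a point with $u=u(p)$
and $w\le\bar w$, and the fourth vertex lies between this point and $p$. Since $Q$ is convex,
$R\subset Q$. The side $w=\bar w$ of $R$ lies in $F$ by~\eqref{eq_box}, and the side $u=\bar u$ lies on
the new segment. Step~1 gives $p\in F$, which completes the induction.

Any two points of $C$ are joined by such a path. Hence the block $Q\cap\{u\in u(C),\,w\in w(C)\}$ lies
in $F$. It is convex and contains $C$, so it equals $C$.

\smallskip\noindent\emph{Step 3. At every $p=(x,y)\in K$ there is a plan which gives no mass to any
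ray $(\ga,\gb)$ such that $(x+s\ga,y+s'\gb)\notin K$ for all small $s,s'>0$.}

Take a coupling which starts at $p$ and stays in $K$, and fix a small $\delta>0$. Let $\pi_t(\ga,\gb)$
be the probability that $X_t=x+s\ga$ and $Y_t=y+s'\gb$ for some $s,s'\in(0,\delta)$. It vanishes for
the rays in question. By~\eqref{eq_small}, every limit point of $\pi_t$ as $t\downarrow0$ is a plan.

\smallskip
Steps~2 and~3, together with lemma~\ref{lem_elem}(a), show that $F$ is admissible.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem_extract}]
Call a block of $F$ \emph{large} if one of its traces has length at least $\rho$ or has a corner as an
endpoint. Let $\cI$ be the set of all nonempty traces of large blocks. By lemma~\ref{lem_trace} its
elements are components of the intersections of $F$ with walls. Define $F'$ as the union of
\begin{enumerate}
\item[(1)] the corners which lie in $F$, and the intervals in $\cI$;
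\item[(2)] the large blocks;
\item[(3)] the triangles $T(I)$, $I\in\cI$, on every side of a cell which contains $I$ and on which
the block of $F$ with trace $I$ is not large.
\end{enumerate}
A triangle in~(3) has a base shorter than $\rho$, and it lies in a block of $F$ which is not large.
So $F'\subset F$, and by lemma~\ref{lem_elem}(c) the blocks in~(2) and~(3) are pairwise disjoint.

The $4m^2$ sides of the cells have total length $4mL$. Since $m\le L/\rho$, the number of large blocks
is at most $4mL/\rho+8m^2\le12mL/\rho$. Each has at most four nonempty traces, and a wall occurs as a side at
most $2m$ times. Thus $F'$ has at most $12(mL/\rho)(1+8m)\le N$ blocks.

The set $F'$ is open. Indeed, on every side which contains an interval $I\in\cI$, some block of $F'$ has
trace $I$. If a corner lies in $F$, then a neighbourhood of it does, and the blocks covering this
neighbourhood are large.

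Next let $p=(x,y)\in\Delta_\gep$ lie in a cell or a wall. If a shortest path from $x$ to $y$ passes
through a vertex, move both points along it to the nearest vertices on the path. Otherwise $x$ and $y$
lie in the same edge, and we contract both linearly to one end of this edge. In either case we obtain a
straight segment in $\Delta_\gep$ from $p$ to a corner, which apart from its endpoint stays in the cell
or wall of $p$. Hence $p$ lies in a large block or in an interval of $\cI$. This proves
$\Delta_\gep\subset F'$.

It remains to find, at each $p\notin F'$, a plan which charges no ray starting in a block of $F'$. If
$p\notin F$, the plan for $F$ will do. If $p$ lies in a cell, we use lemma~\ref{lem_elem}(b). In the
remaining case $p$ lies in a component $I\notin\cI$ of the intersection of $F$ with a wall. Every ray
from $p$ then starts in a block of $F$ with trace $I$, and this block is not large. Nor can the ray
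start in a triangle from~(3), because by lemma~\ref{lem_elem}(c) the point $p$ would then lie in the
closure of an interval of $\cI$. So any plan will do.
\end{proof}

\section{Proof of Theorem~\ref{thm_suf}}\label{sect_suf}

\subsection{Construction of the track}
Let $F$ be a fence with complement $K$. For each block fix a representation
$Q\cap\{u\in I,\,w\in J\}$, and call the endpoints of $I$ and of $J$ the \emph{critical values} of $u$
and of $w$ in $Q$. We cannot simply follow diagonal lines through $K$. They branch at the walls, and for
incommensurable lengths this need not stop. We therefore first enlarge $F$ so that only finitely many
points of the walls remain outside it.

On each wall mark the points at which $u$ or $w$ takes a critical value of an adjacent cell. Add
finitely many further marks, so that the open intervals into which the walls are cut are shorter than
$\rho$. Let $I_0$ be one of these intervals, lying on a side $\{x=0\}$ of $Q$, and let
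$Q\cap\{u\in I,\,w\in J\}$ be a block of $F$. Either $I_0\subset I\cap J$, so that $I_0$ lies in the
trace, or $I_0$ is disjoint from one of $I$, $J$, so that $T(I_0)$ is disjoint from the block. By
lemma~\ref{lem_trace}, therefore, either $I_0\subset F$, or else $I_0\subset K$ and the triangles over
$I_0$ in all adjacent cells are disjoint from $F$.

Add to $F$ all intervals of the second kind together with their triangles. The new set is open, and by
lemma~\ref{lem_elem}(c) its blocks are pairwise disjoint. The marked points and corners in $K$ stay in
the complement, and no ray from them starts in a new triangle, so their plans remain valid. Inside the
cells lemma~\ref{lem_elem}(b) applies. The complement is not empty, since it contains the endpoints of
every added interval. Thus the new set is a fence, and we may assume from now on that $K$ has only
finitely many points outside the cells.

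In each closed cell draw the lines on which $u$ or $w$ equals a critical value. Also draw the two
diagonal lines through each of the finitely many points of $K$ on its boundary. Let $\Gamma$ be the set of points of
$K$ on these lines. It is closed, and it consists of finitely many diagonal segments and points. It is
not empty, because it contains the boundary of $F$ in the connected space $\cG\times\cG$.

We check that $\Gamma$ is balanced. If $p\in\Gamma$ lies on a wall or is a corner, then every ray from
$p$ runs along a drawn line, and we can use the plan for $K$. Otherwise $p$ lies in a cell and on a drawn
line, say one along which $u$ varies. If both rays along this line start in $K$, we give them mass
$1/2$ each. If one of them starts in a block, then by lemma~\ref{lem_elem}(b) the value $u(p)$ is
critical. Hence the other diagonal through $p$ has been drawn as well, and by the same lemma both of its
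rays start in $K$. We then give these two rays mass $1/2$ each. A balanced set has no isolated points,
and so $\Gamma$ is a track.

\subsection{A Brownian motion on the track}
Let $\Gamma$ be any track. Declare the endpoints and the crossing points of its segments to be
vertices. These include all points of $\Gamma$ outside the cells. Along a diagonal segment $x$ and $y$
change by the same absolute amount, and we take this amount as its length. Then $\Gamma$ is a finite
metric graph, and the projections $p_1,p_2\colon\Gamma\to\cG$ preserve length on every edge.

The directions of $\Gamma$ at a vertex $z=(x,y)$ are the rays from $z$ which start in $\Gamma$. As
weights at $z$ we choose a plan $\pi_z$ carried by these rays. Some weights may vanish: if one segment
ends inside a cell in the interior of another, it gets weight zero there. Let $Z=(X,Y)$ be the Brownian
motion on $\Gamma$ given by proposition~\ref{prop_KPS}, applied to each component. Denote its generator
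by $A^\Gamma$ and its semigroup by $(U^\Gamma_t)$.

Let $f$ be in the domain of $A$. Then $f\circ p_1$ is continuous, and on the edges of $\Gamma$ it has
the second derivative $f''\circ p_1$, which is continuous on $\Gamma$. Since $\pi_z$ has first marginal
$b_x$,
\begin{equation*}
  \sum_{(\ga,\gb)}\pi_z(\ga,\gb)\,(f\circ p_1)'(z_{(\ga,\gb)})
  =\sum_{\ga\in D(x)}b_x(\ga)\,f'(x_\ga)=0.
\end{equation*}
The last equality is~\eqref{eq_bc} if $x$ is a vertex, and it holds by differentiability of $f$
otherwise. Hence $f\circ p_1$ is in the domain of $A^\Gamma$, and $A^\Gamma(f\circ p_1)=(Af)\circ p_1$.
It follows that $t\mapsto(U_tf)\circ p_1$ solves the Cauchy problem for $A^\Gamma$, and so
\begin{equation*}
  U^\Gamma_t(f\circ p_1)=(U_tf)\circ p_1.
\end{equation*}
By density this holds for all $f\in C(\cG)$. The same argument applies to $p_2$. The Markov property
of $Z$ now gives~\eqref{eq_coad} for the filtration of $Z$, and theorem~\ref{thm_suf} is proved. In
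particular, every track is viable.

\subsection{The corollaries}
In corollary~\ref{cor_equiv}, (i) implies (ii) by theorem~\ref{thm_nec}. The two parts of
theorem~\ref{thm_suf} lead from (ii) to (iii) and from (iii) to (iv), and (iv) trivially implies (i).
For the last assertion, note that an open set containing the diagonal contains some $\Delta_\gep$.

\begin{proof}[Proof of corollary~\ref{cor_finite}]
By lemma~\ref{lem_trace} a fence is determined by its blocks and by the corners it contains. A fence with at
most $108\,m^2\kappa$ blocks is thus described by finitely many discrete choices and a bounded number of
real parameters, namely the critical values. On each closed cell $d$ is the minimum of finitely many
linear forms in $x$, $y$ and the lengths, with integer coefficients, and, if the two edges coincide, of $|x-y|$.
The weights enter only through the finite list of those sets of rays which carry a plan. By the marriage
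theorem this list is determined by comparing sums of weights.

Therefore the statement that some such fence contains $\Delta_\gep$ is a first order formula of the
structure $(\R,+,<)$ in the variables $\rho_e$ and $\gep$. The same is true after quantification over
$\gep>0$. Fourier--Motzkin elimination effectively turns any such formula into a Boolean combination of
homogeneous linear inequalities with integer coefficients.
\end{proof}

\section{Proof of Theorem~\ref{thm_int}}\label{sect_int}

Since the lengths are integers, on each closed cell
\begin{equation}\label{eq_dist}
  d=\min\{u+n_1,\,-u+n_2,\,w+n_3,\,-w+n_4\}
\end{equation}
with integers $n_i$, except that the term $|w|$ has to be included if the two edges coincide.

Suppose that $S\subset\Lambda\setminus\Delta_{\gep'}$ is nonempty and stable. Let $\Gamma$ be the union
of all steps with both ends in $S$. It is balanced at the points of $S$ by stability, and at all other
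points because they are interior to a step. So $\Gamma$ is a track. By~\eqref{eq_dist}, $d$ is concave
along every step, since $w$ does not change sign inside a step. Hence $d\ge\gep'\ge\gep$ on $\Gamma$,
and corollary~\ref{cor_equiv} provides an $\gep$-shy coupling.

Conversely, suppose that an $\gep$-shy coupling exists, and let $\Gamma$ be a track disjoint from
$\Delta_\gep$. We deform it onto the lattice. Let $\psi$ be an increasing homeomorphism of $\R$ with
\begin{equation}\label{eq_psi}
  \psi(-t)=-\psi(t),\qquad\psi(t+1)=\psi(t)+1.
\end{equation}
The closed cell $[0,\rho_e]\times[0,\rho_{e'}]$ is given by $w\le u\le w+2\rho_e$ and
$-u\le w\le-u+2\rho_{e'}$. Hence $(u,w)\mapsto(\psi(u),\psi(w))$ is a homeomorphism of this cell. It
fixes the corners, and on each side it applies $\psi$ to the coordinate which varies there. These maps
therefore fit together to a homeomorphism $\Psi$ of $\cG\times\cG$. It preserves each cell and each wall,
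and it maps every ray onto a ray with the same directions. So $\Psi(\Gamma)$ is a track. Moreover,
$d\circ\Psi=\psi\circ d$ by~\eqref{eq_dist}.

Define two maps from $\R$ to $\frac12\Z$. Let $r_1(t)=t$ for $t\in\Z$, and
$r_1(t)=\lfloor t\rfloor+\frac12$ otherwise. Let $r_2(t)=t$ for $t\in\Z+\frac12$, and let $r_2(t)$ be
the nearest integer otherwise. One of them, call it $r$, satisfies $r(\gep)=\gep'$. It is the pointwise
limit of a sequence of homeomorphisms $\psi_j$ as in~\eqref{eq_psi}.

Under the maps $\Psi_j$, a segment $\{w=c,\,u_0\le u\le u_1\}$ of $\Gamma$ converges to
$\{w=r(c),\,r(u_0)\le u\le r(u_1)\}$, and likewise for segments in the other direction. Thus the tracks
$\Psi_j(\Gamma)$ converge in the Hausdorff metric to a union $\Gamma_\infty$ of steps and points of
$\Lambda$, on which $d\ge\gep'$. By lemma~\ref{lem_app}(b), $\Gamma_\infty$ is viable.

Put $S=\Gamma_\infty\cap\Lambda$. Let $(x,y)\in S$, and suppose that the step along $(\ga,\gb)$ is not
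contained in $\Gamma_\infty$. Then $(x+s\ga,y+s'\gb)\notin\Gamma_\infty$ for all small $s,s'>0$. By step~3
in the proof of lemma~\ref{lem_adm}, there is a plan at $(x,y)$ which charges no such ray. So $S$ is nonempty and
stable, and theorem~\ref{thm_int} is proved.

\section{Discussion of Trees and Pendant Edges}\label{sect_pend}

For standard weights the following statement is a consequence of \cite[Example~3.5]{BBC}. Tracks
give a short proof for all weights.

\begin{proposition}
A compact tree carries no shy coupling.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a track. For $(x,y)\in\Gamma$ and $\ga\in D(x)$, some ray $(\ga,\gb)$ starts in $\Gamma$,
because $b_x(\ga)>0$. Starting from one point of $\Gamma$, we can therefore lift the edges of the tree
one after the other, each in finitely many steps. We obtain a continuous map $f\colon\cG\to\cG$ whose
graph lies in $\Gamma$. A compact tree has the fixed point property, so $\Gamma$ meets the diagonal.
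\end{proof}

The next result provides fences. For $\cH=\cG$ it extends the compact case of
\cite[Theorem~3.1]{BBC} to all weights not exceeding $1/2$.

\begin{proposition}\label{prop_pend}
Let $\cG$ be obtained from a connected graph $\cH$, with at least one edge, by attaching pendant edges
and tadpoles to vertices of $\cH$. Let $\rho_\cH$ be the length of the shortest edge of $\cH$. Suppose
that $\max_x d(x,\cH)<\rho_\cH/2$, and that for every vertex $v$ of $\cH$ and every direction $\ga$ at
$v$ which belongs to $\cH$,
\begin{equation}\label{eq_light}
  b_v(\ga)+b_v(\text{directions not in $\cH$})\le1/2.
\end{equation}
Then $\cG$ carries a shy coupling.
\end{proposition}

\begin{proof}
Let $\bar x$ be the point of $\cH$ nearest to $x$, and put $h(x)=d(x,\bar x)$. Choose $\eta>0$ with
$\eta+\max h<\rho_\cH/2$, and set
\begin{equation*}
  \varphi(x,y)=d(\bar x,\bar y)-h(x)-h(y),\qquad F=\{\varphi<\eta\}.
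\end{equation*}
The set $F$ is open and contains the diagonal. It omits the pair formed by an end and the midpoint of an
edge of $\cH$.

In a product of two edges of $\cH$, the set $F$ consists of disjoint pieces cut off at the corners and, if
the edges coincide, the strip $|w|<\eta$. A product of two attached edges is contained in $F$ if they are
attached at the same vertex, and is disjoint from $F$ otherwise. In the product of an edge of length $s$
attached at $v$ with an edge of $\cH$, there is one piece for each end of the latter at $v$. With
coordinates measured from $v$, it is $\{w<\eta\}$ for a pendant edge and $\{w<\eta,\,u<\eta+s\}$ for a
tadpole. Two such pieces are disjoint by the choice of $\eta$. All these pieces are blocks.

By lemma~\ref{lem_elem}(b) we only need plans at the points $(x,y)$ outside the cells with $\varphi=\eta$.
Up to exchanging the factors, $x$ is then a vertex and $y$ is interior to an edge of $\cH$, with
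$d(\bar x,y)<\rho_\cH/2$. One direction at $y$ increases $\varphi$ at unit rate, and it may be paired with
any direction at $x$. The other may be paired with any direction at $x$ which increases $\varphi$ at unit
rate. If $x$ is the tip of an attached edge, its only direction does so. If $x\in\cH$, all directions of
$\cH$ except the one towards $y$ do so, and by~\eqref{eq_light} they have weight at least $1/2$. Hence a
plan exists, and $F$ is a fence.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_flower}]
Call a tadpole \emph{long} if it is longer than $2\ell$, and \emph{short} otherwise. If $k\le4n-2$, let
$\cH$ be the union of the long tadpoles. The left side of~\eqref{eq_light} equals $(1+k-2n)/k\le1/2$, and
proposition~\ref{prop_pend} applies.

Now assume that $k>4n-2$ and that a shy coupling exists. Let $K$ be the symmetric viable set of
lemma~\ref{lem_app}(a). Its complement $F$ is admissible and contains the diagonal. If one coordinate of
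$p\in K$ is a tip, then there is only one plan at $p$, and it charges every ray. So in this case
\begin{equation}\label{eq_tip}
  \text{no ray from $p$ starts in a block of $F$.}
\end{equation}

\smallskip\noindent\emph{Step 1. For a pendant edge $e=[0,s]$, with tip $s$, we have $e\times e\subset F$.}

The block containing the diagonal of this cell has the form $\{-j'<w<j\}$. If $j<s$, then $(s-j,s)$ is an
endpoint of its trace, and so belongs to $K$ by lemma~\ref{lem_trace}. The ray from this point along which
$w$ decreases starts in the block, contrary to~\eqref{eq_tip}. Hence $j\ge s$, and likewise $j'\ge s$. So
the cell lies in $F$. Its sides do by lemma~\ref{lem_trace}, and the corners $(0,s)$ and $(s,0)$ do
by~\eqref{eq_tip}.

\smallskip
For $\ga,\gb\in D(v)$ consider the cell of the corresponding edges, with $x$ and $y$ measured from $v$ in
these directions. Let $B_{\ga\gb}$ be the block of $F$ which contains the points near $(0,0)$, and let
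$u_{\ga\gb}$ and $w_{\ga\gb}$ be the suprema of $u$ and $w$ on it. Let $\rho_\gb$ be the length of the edge
in direction $\gb$. By lemma~\ref{lem_trace}, the trace of $B_{\ga\gb}$ on the side $\{x=0\}$ is an
interval $(0,y_\gb)$ which does not depend on $\ga$. In particular $w_{\ga\gb}\ge y_\gb$.

\smallskip\noindent\emph{Step 2. If $\ga$ leads into a pendant edge of length $s$, then $B_{\ga\gb}$ has a
trace $(0,y')$ on the side $\{x=s\}$ with $y'\ge\min\{\rho_\gb,\,s+y_\gb\}$.}

By step~1 the closed side $\{y=0\}$ lies in $F$, so the trace has the form $(0,y')$ with $y'>0$. If
$y'<\rho_\gb$, then $(s,y')\in K$. By~\eqref{eq_tip}, the ray from this point along which both coordinates
decrease does not start in $B_{\ga\gb}$. This forces $y'-s=w_{\ga\gb}\ge y_\gb$.

\smallskip\noindent\emph{Step 3. For a short tadpole $e$ we have $\{v\}\times e\subset F$ and
$e\times\{v\}\subset F$.}

Apply step~2 to the longest pendant edge and to both directions of $e$. The two traces on the side
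$\{x=\ell\}$ are longer than $\rho_e/2$. They overlap, and so they belong to the same block. This block is
convex and contains the points of the cell near both ends of the side $\{x=0\}$. Hence this whole side
is its trace. The second inclusion follows by symmetry.

\smallskip\noindent\emph{Step 4. If $\gb$ leads into a long tadpole, then $y_\gb=\rho_\gb$.}

Suppose that $y_\gb<\rho_\gb$, so that $p=(v,y_\gb)\in K$. We claim that $u_{\ga\gb}>y_\gb$ in each of
the following cases.
\begin{itemize}
\item $\ga=\gb$. Here $B_{\ga\gb}$ contains the diagonal of the cell.
\item $\ga$ leads into a pendant edge. Here $u_{\ga\gb}\ge s+y'>y_\gb$ by step~2.
\item $\ga$ leads into a short tadpole of length $s$. The closed side $\{y=0\}$ lies in $F$ by step~3, and
the side $\{x=s\}$ represents the same wall as $\{x=0\}$. So $B_{\ga\gb}$ has the trace $(0,y_\gb)$ there as
well, and $u_{\ga\gb}\ge s+y_\gb$.
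\end{itemize}
For all these $\ga$, the ray from $p$ along which $x$ moves in direction $\ga$ and $y$ decreases starts in
$B_{\ga\gb}$. Only $2n-1$ directions at $v$ remain, and a plan at $p$ has to pair them with the mass $1/2$ of
the decreasing direction of $y$. Hence $(2n-1)/k\ge1/2$, contrary to our assumption.

\smallskip
Steps~1, 3 and~4 show that $\{v\}\times\cG\subset F$. This is impossible, since the first component of a
coupling which stays in $K$ visits $v$ almost surely.
\end{proof}

\appendix
\section{On Viable Sets}

\begin{lemma}\label{lem_app}
{\ }
\begin{enumerate}
\item[(a)] If an $\gep$-shy coupling exists, then there is a viable set which is disjoint from $\Delta_\gep$
and symmetric under exchange of the two factors.
\item[(b)] A limit of viable sets in the Hausdorff metric is viable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP$ be the set of laws on $C(\R_+,\cG\times\cG)$ of couplings with a deterministic starting point. A
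coupling remains one when its filtration is replaced by the natural one. Hence a law with a deterministic
starting point belongs to $\cP$ if and only if
\begin{equation}\label{eq_mart}
  E\bigl(H\,(f(X_{s+t})-U_tf(X_s))\bigr)=0,
\end{equation}
and likewise for $Y$, for all $s,t\ge0$, all $f\in C(\cG)$, and all bounded continuous functions $H$ of the
path up to time $s$. The integrands are continuous, so $\cP$ is weakly closed. By the Feller property the
law of the Brownian motion depends continuously on its starting point in the compact space $\cG$, see
\cite[Theorem~4.2.5]{EK}. Thus the marginals of the laws in $\cP$ are tight, and $\cP$ is compact.

Countably many of the identities~\eqref{eq_mart} imply all of them. Consequently, for any coupling and any
$s\ge0$, the regular conditional law of the path after time $s$, given the path up to time $s$, belongs to
$\cP$ almost surely.

(a) Let $M$ be the closed set of paths which never enter $\Delta_\gep$, and consider a coupling with
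$P(M)>0$. By L\'evy's zero-one law, the conditional probability of $M$ given the path up to time $j$ tends
to $1$ almost surely on $M$ as $j\to\infty$. A shift of a path in $M$ is again in $M$. Hence there are
$P_j\in\cP$ with $P_j(M)\to1$. Since $M$ is closed, every limit point gives full mass to $M$.

So $\cP_M=\{P\in\cP:\,P(M)=1\}$ is nonempty and compact. The set $K$ of its starting points is nonempty,
compact, symmetric and disjoint from $\Delta_\gep$. For $P\in\cP_M$ the conditional laws above belong to
$\cP_M$ almost surely. Therefore $(X_s,Y_s)\in K$ almost surely for all rational $s$, and by continuity for
all $s$. Thus $K$ is viable.

(b) Let $K_j\to K$ and $p\in K$. Choose $p_j\in K_j$ with $p_j\to p$, and laws $P_j\in\cP$ which start at
$p_j$ and stay in $K_j$. Any limit point starts at $p$. It stays in every closed neighbourhood of $K$, and
hence in $K$.
\end{proof}

\begin{thebibliography}{99}

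\bibitem{AHMWW} O.~Angel, A.~E. Holroyd, J.~Martin, D.~B. Wilson, and P.~Winkler, \emph{Avoidance
coupling}, Electron. Commun. Probab. \textbf{18} (2013), no.~58.

\bibitem{AH86} R.~J. Aumann and S.~Hart, \emph{Bi-convexity and bi-martingales}, Israel J. Math.
\textbf{54} (1986), 159--180.

\bibitem{BEM} C.~Baier, B.~Engelen, and M.~Majster-Cederbaum, \emph{Deciding bisimilarity and similarity
for probabilistic processes}, J. Comput. System Sci. \textbf{60} (2000), 187--231.

\bibitem{BBC} I.~Benjamini, K.~Burdzy, and Z.-Q. Chen, \emph{Shy couplings}, Probab. Theory Related Fields
\textbf{137} (2007), 345--377.

\bibitem{BBK13} M.~Bramson, K.~Burdzy, and W.~S. Kendall, \emph{Shy couplings, $\mathrm{CAT}(0)$ spaces, and
the lion and man}, Ann. Probab. \textbf{41} (2013), 744--784.

\bibitem{BBK14} M.~Bramson, K.~Burdzy, and W.~S. Kendall, \emph{Rubber bands, pursuit games and shy
couplings}, Proc. Lond. Math. Soc. \textbf{109} (2014), 121--160.

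\bibitem{Do38} W.~Doeblin, \emph{Expos\'e de la th\'eorie des cha\^{\i}nes simples constantes de Markoff \`a
un nombre fini d'\'etats}, Rev. Math. Union Interbalkan. \textbf{2} (1938), 77--105.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley,
New York, 1986.

\bibitem{Ke09} W.~S. Kendall, \emph{Brownian couplings, convexity, and shy-ness}, Electron. Commun. Probab.
\textbf{14} (2009), 66--80.

\bibitem{KPS} V.~Kostrykin, J.~Potthoff, and R.~Schrader, \emph{Brownian motions on metric graphs}, J. Math.
Phys. \textbf{53} (2012), 095206; arXiv:1102.4937.

\bibitem{Li92} T.~Lindvall, \emph{Lectures on the Coupling Method}, Wiley, New York, 1992.

\bibitem{PP16} M.~N. Pascu and I.~Popescu, \emph{Shy and fixed-distance couplings of Brownian motions on
manifolds}, Stochastic Process. Appl. \textbf{126} (2016), 628--650.

\bibitem{St65} V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math.
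Statist. \textbf{36} (1965), 423--439.

\bibitem{Wa78} J.~B. Walsh, \emph{A diffusion with a discontinuous local time}, Ast\'erisque \textbf{52--53}
(1978), 37--45.

\end{thebibliography}

\end{document}
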